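# Sharp signature bounds and exact thresholds for the positivity classes of D'Angelo and Varolin

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Varolin proved that an entire Hermitian symmetric function in their class $\mathcal P_k$ is either a squared norm or has at least $k+1$ positive eigenvalues. We replace $k+1$ by the optimal bound $2k$, with no assumption on growth or rank, and we determine all signature pairs that occur. The main tool is a transcendental version of Palatini's lemma on secant varieties. We also find, for all $m$ and $k$, the exact range of $\lambda$ for which $\langle z,w\rangle^{2m}-\lambda(z_1z_2\bar w_1\bar w_2)^m$ lies in $\mathcal P_k$.

## 1. Introduction

Let $M$ be a complex manifold. A function $R(z,\bar w)$, holomorphic in $z\in M$ and antiholomorphic in $w\in M$, is *Hermitian symmetric* if $R(z,\bar w)=\overline{R(w,\bar z)}$. It defines a Hermitian form on finite combinations of point masses:
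$$
[\mu,\nu]=\sum_{i,j}a_i\bar b_j\,R(z_i,\bar w_j),\qquad \mu=\sum a_i\delta_{z_i},\quad \nu=\sum b_j\delta_{w_j}.
$$
Following [DV], we write $R\in\mathcal P_k$ if $[\mu,\mu]\ge0$ whenever $\mu$ has at most $k$ atoms. The class $\mathcal P_\infty=\bigcap_k\mathcal P_k$ consists of the squared norms of holomorphic maps into Hilbert space.

Let $N_+(R)$ and $N_-(R)$ be the suprema of the dimensions of the subspaces on which the form is positive definite and negative definite, respectively. On $\mathbb C^n$ these are the numbers of positive and negative eigenvalues of the matrix of Taylor coefficients, as in [DV]. Indeed, derivatives at $0$ are limits of difference quotients, point evaluations are limits of Taylor sums, and definiteness of a finite Gram matrix is an open condition.

### Previous results

The two main theorems of [DV] are as follows.

* **[DV, Theorem 1].** If $R\in\mathcal P_k(\mathbb C^n)$, then $N_-(R)=0$ or $N_+(R)\ge k+1$.
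* **[DV, Theorem 3].** On $\mathbb C^2$ let
$$R_{m,\lambda}(z,\bar w)=\langle z,w\rangle^{2m}-\lambda(z_1z_2\bar w_1\bar w_2)^m .$$
The largest $\lambda$ with $R_{m,\lambda}\in\mathcal P_k$ is $4^m$ for $k=1$, is $4^m/2$ for $k=2$, is at most $\binom{2m}m+2$ for $k=m$, and is $\binom{2m}m$ for $k>m$.

In [DV] the details of sufficiency for $k=2$ are omitted, and sufficiency for $k=m$ is asserted by an appeal to symmetry. The range $3\le k<m$ is left undetermined. See [D] for a later survey. An equivalent approximation problem for Dicke states is studied numerically in [Q].

For *polynomial* $R$, known algebraic results give more than $k+1$. By Palatini's lemma (see [Å]), the $k$-th secant variety of a nondegenerate irreducible variety in $\mathbb P^{N-1}$ has dimension at least $\min(2k,N)-1$. A negative definite subspace must miss this variety, and a dimension count gives $N_+\ge 2k$ when $N_->0$. Lovitz and Johnston [LJ, Theorem 14 and Corollary 16] use this kind of count to determine the maximal number of negative eigenvalues of entanglement witnesses. We claim no novelty for the bound in the algebraic case.

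The dimension count is false for entire functions. Let $f:\mathbb C^2\to\mathbb C^2$ be a Fatou–Bieberbach map omitting the unit ball. Then $\|f\|^2-1\in\mathcal P_1$ has $N_+=2$, although the map $(a,z)\mapsto a\,(f(z),1)$ has generic rank $3$. To my knowledge, $k+1$ has remained the best bound for entire functions.

### New results

Call a connected complex manifold *Liouville* if every bounded plurisubharmonic function on it is constant. Examples are $\mathbb C^n$ and the total spaces of holomorphic vector bundles over connected compact complex manifolds. Throughout, $k,m,n\ge1$.

**Theorem A.**

1. *If $M$ is Liouville and $R\in\mathcal P_k(M)$, then $N_-(R)=0$ or $N_+(R)\ge 2k$.*
2. *Let $p,q\in\{0,1,2,\dots,\infty\}$. There is an $R\in\mathcal P_k(\mathbb C^n)$ with $(N_+(R),N_-(R))=(p,q)$ if and only if $q=0$ or $p\ge2k$.*

The *stability index* $I(S)$ of a set $S$ of Hermitian symmetric functions is the least $j$ with $S\cap\mathcal P_j=S\cap\mathcal P_\infty$. For $p\ge1$, let $S_p$ consist of the functions on $\mathbb C^n$ with $N_+\le p$. Corollary 1 of [DV] gives $I(S_p)\le p$. Theorem A gives the exact value
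$$I(S_p)=\lfloor p/2\rfloor+1 .$$

Part 1 rests on the following statement, which extends both Palatini's lemma and the Casorati–Weierstrass theorem.

**Theorem B.** *Let $M$ be Liouville, and let $F:M\to\mathbb C^N$ be a holomorphic map whose image spans $\mathbb C^N$. Let $\Sigma_k$ be the closure of*
$$\{a_1F(z_1)+\dots+a_kF(z_k):a_i\in\mathbb C,\ z_i\in M\}.$$
*Then every linear subspace of codimension less than $\min(2k,N)$ contains a nonzero point of $\Sigma_k$. In particular, $\Sigma_k=\mathbb C^N$ if $N\le 2k$.*

For example, the secant lines of any nonplanar entire curve in $\mathbb P^3$ have dense union.

The last result completes [DV, Theorem 3].

**Theorem C.** *The function $R_{m,\lambda}$ lies in $\mathcal P_k(\mathbb C^2)$ if and only if*
$$
\lambda\le\Lambda(m,k):=\sum_{l\in\mathbb Z}\binom{2m}{m+kl}=\frac{4^m}{k}\sum_{j=0}^{k-1}\cos^{2m}\frac{\pi j}{k}.
$$

The numbers $\Lambda(m,k)$ decrease strictly for $1\le k\le m+1$, so this one family separates all of $\mathcal P_1,\dots,\mathcal P_{m+1}$. For $m=4$ the thresholds are $256,128,86,72,70$.

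## 2. Joins of local maximum sets

We need a substitute for dimension that applies to arbitrary closed sets. We use a form of Słodkowski's local maximum property [S] and prove the facts we need about it.

For a real $C^2$ function $\psi$, let $n_+(\psi,x)$ be the number of positive eigenvalues of its Levi form at $x$. This number is lower semicontinuous in the Levi form and invariant under holomorphic changes of coordinates.

**Definition.** Let $0\le d\le N$. A closed set $K\subset\mathbb C^N$ has property $(M_d)$ if
$$n_+(\psi,x)\le N-d$$
whenever $\psi$ is a real $C^2$ function near $x\in K$ and $\psi|_K$ has a local maximum at $x$.

Every closed set has $(M_0)$. A closed complex submanifold of dimension $d$ has $(M_d)$.

**Lemma 1.** *Suppose $K\subset \mathbb C^N$ has $(M_d)$. Let $\Phi$ be a real $C^2$ function near $(y_0,\tau_0)\in K\times\mathbb C^s$ whose restriction to $K\times\mathbb C^s$ has a local maximum there. Then $n_+(\Phi,(y_0,\tau_0))\le N-d$.*

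*Proof.* Subtract $\delta\|\tau-\tau_0\|^2$ from $\Phi$, with $\delta>0$ so small that $n_+$ does not decrease. The Levi form $L$ at $(y_0,\tau_0)$ is now negative definite on $E=\{0\}\times\mathbb C^s$. The $L$-orthogonal complement $E'$ of $E$ is therefore complementary to $E$, so it is the graph of a complex linear map $A:\mathbb C^N\to\mathbb C^s$.

The forms $L$ and $L|_{E'}$ have the same number of positive eigenvalues. But $L|_{E'}$ is the Levi form at $y_0$ of $y\mapsto\Phi(y,\tau_0+A(y-y_0))$, and this function has a local maximum on $K$ at $y_0$. ∎

**Lemma 2.** *Suppose a closed set $K\subset\mathbb C^N$ fails $(M_e)$. Then there are $x\in K$ and a real $C^2$ function $\psi$ near $x$ such that $\psi|_K$ has a strict local maximum at $x$, $n_+(\psi,x)>N-e$, and $d\psi(x)\ne0$.*

*Proof.* Take $\psi_0$ and $x_0$ violating $(M_e)$. Since $n_+(\psi_0,x_0)\ge1$, the point $x_0$ is not an interior point of $K$. After subtracting a suitable small multiple of $\|y-x_0\|^2$, we may assume that the maximum is strict and that the real Hessian of $\psi_0$ at $x_0$ is invertible. Then, on some neighbourhood $U$ of $x_0$, we have $n_+(\psi_0,\cdot)>N-e$, and $\psi_0$ has no critical point in $U\setminus\{x_0\}$.

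Choose a closed ball $B\subset U$ centred at $x_0$ with $\psi_0<\psi_0(x_0)$ on $K\cap\partial B$. Choose a small vector $b$ with $x_0+b\notin K$ and $B-b\subset U$. If $b$ is small enough, $\psi_1(y)=\psi_0(y-b)$ attains its maximum over $K\cap B$ at an interior point $x$ of $B$. As $x-b\ne x_0$, we have $d\psi_1(x)\ne0$. Take $\psi=\psi_1-\delta\|y-x\|^2$ with $\delta>0$ small. ∎

The next proposition is the main step.

**Proposition 3.** *Let $M$ and $F$ be as in Theorem B, and let $K\subset\mathbb C^N$ be a nonempty closed set with $(M_d)$. Then*
$$K'=\overline{\bigcup_{w\in M}\bigl(K+\mathbb CF(w)\bigr)}$$
*has $(M_e)$, where $e=\min(d+2,N)$.*

*Proof.* Suppose not. Take $x\in K'$ and $\psi$ from Lemma 2, normalised so that $\psi(x)=0$. We will construct a nonconstant bounded plurisubharmonic function on $M$.

**Step 1: an open set of parameters stays away from $x$.** The complex linear functional $\partial\psi(x)$ is nonzero and $F(M)$ spans $\mathbb C^N$. So there is $w_0\in M$ with $\partial\psi(x)F(w_0)\neq0$. We claim that there are an open neighbourhood $U_0$ of $w_0$ and a closed ball $B$ centred at $x$ with
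$$
B\cap\bigl(K+\mathbb CF(w)\bigr)=\emptyset\qquad(w\in U_0).\tag{1}
$$
Otherwise $y_j+a_jF(w_j)\to x$ for some $y_j\in K$, $a_j\in\mathbb C$ and $w_j\to w_0$. Replacing $a_j$ by $a_j+t$ shows that $x+tF(w_0)\in K'$ for every $t\in\mathbb C$. Then $t\mapsto\psi(x+tF(w_0))$ has a local maximum at $0$, contrary to the choice of $w_0$.

By (1), $B\cap K=\emptyset$. Shrinking $B$ and then choosing $c>0$, we may also assume that
$$
\psi\le0\text{ on }K'\cap B,\qquad \psi<-c\text{ on }K'\cap\partial B,\qquad n_+(\psi,\cdot)\ge N-d-1\text{ on }B.\tag{2}
$$

Call $(y,a)\in K\times\mathbb C$ *admissible for $w$* if $y+aF(w)\in B$. With the convention $\sup\emptyset=-\infty$, put
$$
u(w)=\max\Bigl\{-c,\ \sup_{(y,a)\text{ admissible for }w}\psi\bigl(y+aF(w)\bigr)\Bigr\}.
$$
Then $-c\le u\le0$. By (1), $u=-c$ on $U_0$, and $\sup_Mu=0$ because $x\in K'$. So the upper semicontinuous regularisation $u^*$ is bounded and nonconstant. It remains to show that $u^*$ is plurisubharmonic on each coordinate ball $D\Subset M$.

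**Step 2: penalisation.** If $(y,a)$ is admissible for some $w\in D$, then
$$|a|\ge r:=\operatorname{dist}(B,K)\big/\sup_D\|F\|>0.$$
Let
$$\rho(a)=-\log\frac{|a|}{r}+\frac{r^2}{|a|^2}-1 .$$
This function is smooth and strictly subharmonic on $\mathbb C\setminus\{0\}$. It is nonpositive for $|a|\ge r$ and tends to $-\infty$ as $a\to\infty$. For $\varepsilon>0$ and $w\in D$, put
$$
u_\varepsilon(w)=\max\Bigl\{-c,\ \sup_{(y,a)\text{ admissible for }w}\bigl[\psi(y+aF(w))+\varepsilon\rho(a)\bigr]\Bigr\}.
$$
Then $u=\sup_{\varepsilon>0}u_\varepsilon$ on $D$.

Suppose $w_j\to w$ in $D$, that $(y_j,a_j)$ is admissible for $w_j$, and that the bracketed values converge to a finite limit. Then $\rho(a_j)$ is bounded below. Hence $a_j$ is bounded, and so is $y_j$. A subsequence converges to a pair that is admissible for $w$ and realises the limit. This shows that $u_\varepsilon$ is upper semicontinuous, and that the inner supremum is attained whenever $u_\varepsilon(w)>-c$.

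**Step 3: $u_\varepsilon$ is plurisubharmonic.** Let $\zeta\mapsto w(\zeta)$ parametrise a piece of a complex line in $D$, and suppose that $v(\zeta)=u_\varepsilon(w(\zeta))$ is not subharmonic. Then there are a closed disc and a harmonic polynomial $h_0$ such that $v\le h_0$ on the boundary but not on the whole disc. Put $h=-h_0+\delta|\zeta|^2$. For small $\delta>0$, the function $v+h$ attains its maximum over the disc at an interior point $\zeta_0$.

We have $v(\zeta_0)>-c$. Otherwise, since $v\ge-c$, the strictly subharmonic function $h$ would have a local maximum at $\zeta_0$.

Let $(y_0,a_0)$ attain the supremum at $w(\zeta_0)$, and put $\xi_0=y_0+a_0F(w(\zeta_0))$. Since $\rho(a_0)\le 0$, we have $\psi(\xi_0)>-c$. By (2), $\xi_0$ is interior to $B$. Hence
$$
\Phi(y,a,\zeta)=\psi\bigl(y+aF(w(\zeta))\bigr)+\varepsilon\rho(a)+h(\zeta)
$$
has a local maximum on $K\times\mathbb C^2$ at $(y_0,a_0,\zeta_0)$.

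Now use the holomorphic coordinates $(\xi,a,\zeta)$, where $\xi=y+aF(w(\zeta))$. In these coordinates
$$\Phi=\psi(\xi)+\varepsilon\rho(a)+h(\zeta).$$
By (2), its Levi form has at least $(N-d-1)+2=N-d+1$ positive eigenvalues. This contradicts Lemma 1.

Thus $u^*$ is, on $D$, the regularised supremum of a uniformly bounded family of plurisubharmonic functions. It is therefore plurisubharmonic, which contradicts the Liouville property of $M$. ∎

## 3. Proofs of Theorem B and Theorem A(1)

Put $\Sigma_0=\{0\}$. The set $\Sigma_k$ is the closure of $\bigcup_w(\Sigma_{k-1}+\mathbb CF(w))$. Proposition 3 and induction give
$$
\Sigma_k\text{ has property }(M_d)\text{ with }d=\min(2k,N).\tag{3}
$$

**Proof of Theorem B.** Let $E$ be a subspace with $E\cap\Sigma_k=\{0\}$, and let $\pi$ be the orthogonal projection onto $E^\perp$. Since $\Sigma_k$ is a closed cone, there is a constant $C$ with $\|x\|^2\le C\|\pi x\|^2$ on $\Sigma_k$. The function $\|x\|^2-C\|\pi x\|^2$ thus has a maximum on $\Sigma_k$ at $0$, and its Levi form is positive definite on $E$. By (3), $\dim E\le N-\min(2k,N)$. The last assertion of the theorem follows by taking $E$ to be a line. ∎

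**Proof of Theorem A(1).** Suppose $p=N_+(R)<\infty$ and $N_-(R)>0$. We use the standard splitting of an indefinite inner product space. Choose $\mu_1,\dots,\mu_p$ orthonormal for $[\,\cdot,\cdot\,]$. By maximality of $p$, the form is nonpositive on their orthogonal complement. Since $N_->0$, this complement contains some $\mu_0$ with $[\mu_0,\mu_0]=-1$. Splitting off the span of $\mu_0,\dots,\mu_p$ gives, for every $\mu$,
$$
[\mu,\mu]\le\sum_{j=1}^p|[\mu,\mu_j]|^2-|[\mu,\mu_0]|^2.\tag{4}
$$

Define a holomorphic map $F:M\to\mathbb C^{p+1}$ by $F(z)=([\delta_z,\mu_j])_{j=0}^p$. For $\mu=\sum a_i\delta_{z_i}$ we have $\sum a_iF(z_i)=([\mu,\mu_j])_{j=0}^p$. Taking $\mu=\mu_0,\dots,\mu_p$ shows that $F(M)$ spans $\mathbb C^{p+1}$.

By (4) and the hypothesis $R\in\mathcal P_k$, the function
$$\psi(x)=|x_0|^2-\sum_{j=1}^p|x_j|^2$$
is nonpositive on $\Sigma_k$. It vanishes at $0$, and $n_+(\psi,0)=1$. By (3), $1\le p+1-\min(2k,p+1)$, which means that $p\ge2k$. ∎

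## 4. Proof of Theorem A(2)

Necessity is part 1. The pairs $(p,0)$ are realised by $\sum_{0\le j<p}(z_1\bar w_1)^j/j!$. For the remaining pairs we use an inequality for exponential sums that is uniform in the exponents.

**Lemma 4.** *For each $\varphi\in C_c^\infty(0,1)$ there is a constant $C$, depending only on $k$ and $\varphi$, such that every function $u(t)=\sum_{i=1}^ka_ie^{z_it}$ with $a_i,z_i\in\mathbb C$ satisfies*
$$
\Bigl|\int_0^1u\varphi\,dt\Bigr|^2\le C\,J(u),\qquad\text{where } J(u)=\sum_{j=0}^{k-1}\bigl(|u^{(j)}(0)|^2+|u^{(j)}(1)|^2\bigr).
$$

*Proof.* Write $\omega(\zeta)=\prod_i(\zeta-z_i)=\sum_{r=0}^k\omega_r\zeta^r$ and $Z=\prod_i(1+|z_i|)$, so that $\sum_r|\omega_r|\le Z$. Each $\operatorname{Re}z_i$ is at distance less than $1/2$ from at most one integer. We can therefore choose $\sigma\in\{0,1,\dots,k\}$ with $|\sigma-\operatorname{Re}z_i|\ge\frac12$ for all $i$. On the line $\operatorname{Re}\zeta=\sigma$,
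$$1+|z_i|\le1+|\zeta|+|\zeta-z_i|\le(3+2|\zeta|)\,|\zeta-z_i|,$$
and hence
$$Z/|\omega(\zeta)|\le(3+2|\zeta|)^k.\tag{5}$$

The entire function $g(\zeta)=\int_0^1e^{t\zeta}\varphi(t)\,dt$ decreases faster than any power on each vertical line. So
$$
v(t)=\frac1{2\pi}\int_{\mathbb R}\frac{g(\sigma+iy)}{\omega(\sigma+iy)}\,e^{-t(\sigma+iy)}\,dy
$$
is smooth. With $D=d/dt$, Fourier inversion gives $\omega(-D)v=\varphi$. By (5), and because $\sigma$ takes only finitely many values,
$$Z\,|v^{(l)}(t)|\le C_1(k,\varphi)\qquad(0\le t\le1,\ 0\le l<k).$$
Since $\omega(D)u=0$, integration by parts gives
$$
\int_0^1u\varphi\,dt=-\sum_{r=1}^k\omega_r\sum_{j=0}^{r-1}\Bigl[u^{(j)}\,(-D)^{r-1-j}v\Bigr]_0^1 .
$$
The right side has modulus at most $C_1\sum_{j<k}(|u^{(j)}(0)|+|u^{(j)}(1)|)$. The lemma follows by Cauchy–Schwarz. ∎

Now let $p\ge2k$ and let $q$ be arbitrary; either may be infinite. It suffices to treat $n=1$, because pulling back by a coordinate projection preserves $\mathcal P_k$ and $N_\pm$.

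Choose nonzero real functions $\varphi_l\in C_c^\infty(\frac13,\frac23)$, $l\ge1$, with disjoint supports. Scale them so that $\|\varphi_l\|_{L^1}\le2^{-l}$ and so that Lemma 4 holds for $\varphi_l$ with $C=2^{-l}$. Let $g_l(z)=\int_0^1e^{tz}\varphi_l(t)\,dt$. Choose $\theta_l\in\{-1,0,1\}$ so that the value $1$ occurs $p-2k$ times and the value $-1$ occurs $q$ times. Define
$$
R(z,\bar w)=\bigl(1+e^{z+\bar w}\bigr)\sum_{j=0}^{k-1}(z\bar w)^j+\sum_{l\ge1}\theta_l\,g_l(z)\overline{g_l(w)} .
$$
The series converges locally uniformly. For $\mu=\sum a_i\delta_{z_i}$ and $u(t)=\sum a_ie^{z_it}$,
$$
[\mu,\mu]=Q(u):=J(u)+\sum_{l\ge1}\theta_l\Bigl|\int_0^1u\varphi_l\,dt\Bigr|^2 .
$$
If $\mu$ has at most $k$ atoms, then $Q(u)\ge(1-\sum_l2^{-l})J(u)=0$. Thus $R\in\mathcal P_k$. Counting the positive and negative squares in $Q$ gives $N_+\le p$ and $N_-\le q$.

For the reverse inequalities, note that $Q$ is a continuous Hermitian form on $C^k[0,1]$. Take $2k$ smooth functions that vanish on $[\frac13,\frac23]$ and are dual to the $2k$ boundary functionals in $J$. Together with those $\varphi_l$ for which $\theta_l\ne0$, they form a $Q$-orthogonal family with $p$ positive and $q$ negative members.

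Finite exponential sums are dense in $C^k[0,1]$, because $((e^{\varepsilon t}-1)/\varepsilon)^j\to t^j$ as $\varepsilon\to0$. Any finite definite subfamily can therefore be approximated by exponential sums while keeping its Gram matrix definite. Hence $N_+=p$ and $N_-=q$. ∎

## 5. Proof of Theorem C

### Reduction to power sums

By continuity it suffices to test $\mathcal P_k$ at points $(x_i,y_i)$, $1\le i\le k$, with $x_iy_i\ne0$. Given weights $a_i$, put
$$t_i=x_i/y_i,\qquad b_i=a_i(x_iy_i)^m,\qquad s_j=\sum_{i=1}^kb_it_i^{\,j}\quad(j\in\mathbb Z).$$
The numbers $t_i\in\mathbb C\setminus\{0\}$ and $b_i\in\mathbb C$ are arbitrary. By the binomial theorem,
$$
[\mu,\mu]=\sum_{j=-m}^m\binom{2m}{m+j}|s_j|^2-\lambda|s_0|^2.\tag{6}
$$
If the $t_i$ are the $k$-th roots of unity and $b_i=1/k$, then $s_j=1$ when $k\mid j$ and $s_j=0$ otherwise. So the condition $\lambda\le\Lambda(m,k)$ is necessary.

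For sufficiency, fix arbitrary $t_i$ and $b_i$. For a real Laurent polynomial $P=\sum P_jt^j$, define
$$
\mathcal E(P)=\sum_jP_j|s_j|^2-|s_0|^2\sum_{k\mid j}P_j
=\sum_jP_j|s_j|^2-\frac{|s_0|^2}{k}\sum_{\zeta^k=1}P(\zeta).
$$
Let $X=2+t+t^{-1}$, so that $X^m=\sum_j\binom{2m}{m+j}t^j$. Averaging $X^m$ over the $k$-th roots of unity shows that the two formulas for $\Lambda(m,k)$ agree. By (6), we must prove that
$$\mathcal E(X^m)\ge0 .$$
Since $\mathcal E$ is linear, it is enough to write $X^m$ as a nonnegative combination of polynomials of the following two kinds.

**Lemma 5.** *We have $\mathcal E(P)\ge0$ in each of these cases.*

(a) *$P$ has nonnegative coefficients, and $P_j=0$ for $|j|\ge k$.*

(b) *$P(t)=W(t)W(1/t)$, where $W$ is a polynomial with nonnegative coefficients that vanishes at every $k$-th root of unity other than $1$.*

*Proof.* In case (a), $\mathcal E(P)=\sum_{j\ne0}P_j|s_j|^2\ge0$.

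In case (b), write $W=\sum w_\alpha t^\alpha$ and consider the matrix
$$
T_{\alpha\beta}=\sqrt{w_\alpha w_\beta}\;s_{\alpha-\beta}=\sum_{i=1}^kb_i\bigl(\sqrt{w_\alpha}\,t_i^{\alpha}\bigr)\bigl(\sqrt{w_\beta}\,t_i^{-\beta}\bigr).
$$
It has rank at most $k$. If $\pi$ is the orthogonal projection onto its range, Cauchy–Schwarz gives
$$|\operatorname{tr}T|^2=|\operatorname{tr}\pi T|^2\le k\sum_{\alpha,\beta}|T_{\alpha\beta}|^2.$$
This says that $W(1)^2|s_0|^2\le k\sum_jP_j|s_j|^2$. Since $\sum_{\zeta^k=1}P(\zeta)=W(1)^2$, we get $\mathcal E(P)\ge0$. ∎

### The decomposition

We use Newton interpolation with positive definite partial products. This idea comes from the work of Cohn and Kumar [CK] on energy minimisation on spheres. Lemma 5(b) is what lets it apply to complex weights and to nodes off the unit circle.

List the $k$-th roots of unity other than $1$ as $\zeta_1,\dots,\zeta_{k-1}$, in order of nondecreasing real part. Put $\gamma_i=2+2\operatorname{Re}\zeta_i\ge0$. For $0\le r\le k-1$, let
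$$
\Pi_r=\prod_{i=1}^r(X-\gamma_i)=t^{-r}\prod_{i=1}^r(t-\zeta_i)(t-\bar\zeta_i).
$$

**Lemma 6.** *Each $\Pi_r$ has nonnegative coefficients.*

*Proof.* Let $\vartheta=\pi/k$. For $0\le d\le k-1$ with $d\equiv k-1\pmod 2$, the numbers $\zeta_1,\dots,\zeta_d$ are consecutive roots of unity placed symmetrically about $-1$. Thus
$$
A_d(t):=\prod_{i=1}^d(t-\zeta_i)=\prod_{j=0}^{d-1}\bigl(1+e^{\mathrm i(2j-d+1)\vartheta}\,t\bigr).
$$
Apply the Gaussian binomial theorem
$$\prod_{j=0}^{d-1}(1+q^jy)=\sum_{l=0}^d q^{l(l-1)/2}\binom dl_q y^l$$
with $q=e^{2\mathrm i\vartheta}$ and $y=e^{-\mathrm i(d-1)\vartheta}t$. The phases cancel, and we obtain
$$
A_d(t)=\sum_{l=0}^dt^l\prod_{s=1}^l\frac{\sin((d-s+1)\vartheta)}{\sin(s\vartheta)} .
$$
All these sines are positive because $d\le k-1$.

Now $\Pi_0=1$. Let $r\ge1$. If $r\equiv k-1\pmod2$, then $t^r\Pi_r=A_r^2$. Otherwise $\zeta_{r+1}=\bar\zeta_r$ and $t^r\Pi_r=A_{r-1}A_{r+1}$. In both cases the coefficients are nonnegative. ∎

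Let $\mathcal C$ be the convex cone generated by the polynomials
$$\Pi_r\quad(0\le r\le k-2)\qquad\text{and}\qquad X^j\Pi_{k-1}\quad(j\ge0).$$
By Lemma 6, the generators of the first kind satisfy Lemma 5(a). Those of the second kind satisfy Lemma 5(b), with
$$W=(1+t)^j(1+t+\dots+t^{k-1}).$$
Hence $\mathcal E\ge0$ on $\mathcal C$.

The cone contains $\Pi_0=1$. It is stable under multiplication by $X$, because
$$X\Pi_r=\Pi_{r+1}+\gamma_{r+1}\Pi_r\qquad(0\le r\le k-2)$$
and $\gamma_{r+1}\ge0$. Therefore $X^m\in\mathcal C$ and $\mathcal E(X^m)\ge0$. This proves Theorem C. ∎
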